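\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{The sharp entropy bound for convex measures follows from a change of variables and Frullani's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bobkov and Madiman showed that the multivariate Pareto distribution has the largest entropy among densities $\varphi^{-\beta}$ on $\R^n$ with $\varphi$ convex, $\beta\geq n+1$, and a prescribed supremum. Their proof, like the later one of Fradelizi, Li and Madiman, rests on a log-concavity theorem for moments of convex functions. We give a short proof that needs neither this theorem nor the Brunn--Minkowski inequality. The definition of convexity is integrated once in space and once in the interpolation parameter, and the sharp constant comes from a finite geometric sum. The argument covers the whole range $\beta>n$, and contains the comparison of log-concave and Gaussian entropies as a limiting case. It also yields the sharp bounds for R\'enyi entropies and all the maximizers of entropy for finite $\beta$.
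\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $X$ be a random vector in $\R^n$ with density $f$. Its entropy is $h(X)=-\E\log f(X)$, and we write $\|f\|$ for the essential supremum of $f$. When $f$ is bounded,
\begin{equation}\label{gap}
h(X)+\log\|f\| \,=\, \E\log\frac{\|f\|}{f(X)} \,\in\,[0,\infty].
\end{equation}
This note is concerned with how large \eqref{gap} can be when $f$ satisfies a convexity condition. The answer is due to Bobkov and Madiman \cite{BM11}, and our contribution is a simpler proof of it.

The most familiar such condition is log-concavity, which asks that $-\log f$ be a convex function with values in $(-\infty,\infty]$. Here the answer can be phrased as a comparison with the Gaussian \cite[Theorem I.1]{BM11}.

\begin{thm}\label{thm:gauss}
Let $X$ have a log-concave density $f$ on $\R^n$, and let $Z$ be a Gaussian vector in $\R^n$ whose density has supremum $\|f\|$. Then
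\[
-\frac12\,\leq\,\frac{h(X)-h(Z)}{n}\,\leq\,\frac12 .
\]
The value $-\frac12$ is taken precisely by the uniform distributions on convex sets with non-empty interior. The value $\frac12$ is taken when the coordinates of $X$ are i.i.d.\ exponential.
\end{thm}

The underlying inequality $h(X)+\log\|f\|\leq n$ has antecedents in work of Ball, Fradelizi, and Fradelizi and Meyer; see \cite[Section 4]{BM12} for its history. It is the limit as $\beta\to\infty$ of a more general result of \cite{BM11}, which allows heavy tails. Suppose that
\begin{equation}\label{form}
f=\varphi^{-\beta}\ \text{ on }\Omega,\qquad f=0\ \text{ off }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and convex and $\varphi:\Omega\to(0,\infty)$ is convex. For $\beta>n$, these are the densities of Borell's $\kappa$-concave measures with $\kappa=-1/(\beta-n)$ \cite{Bor75}. Among them are the Pareto densities
\[
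f_{\beta,a}(x)\propto(a+x_1+\dots+x_n)^{-\beta},\quad x\in(0,\infty)^n,
\]
with $a>0$. By scaling, $\|f_{\beta,a}\|=a^{-n}\|f_{\beta,1}\|$, so there is a Pareto density with any prescribed supremum.

\begin{thm}\label{thm:main}
Let $X$ have a density $f$ of the form \eqref{form} with $\beta>n$. Then $f$ is bounded and
\begin{equation}\label{main}
h(X)+\log\|f\|\,\leq\,\beta\sum_{i=1}^n\frac{1}{\beta-i},
\end{equation}
with equality for every $f_{\beta,a}$. In particular, for given $\beta$ and $\|f\|$, the Pareto distribution maximizes entropy.
\end{thm}

For $\beta\geq n+1$ this is \cite[Theorem I.3]{BM11}. The proof there relies on the log-concavity of
\begin{equation}\label{moments}
p\,\longmapsto\,(p-1)\cdots(p-n)\int_\Omega\varphi^{-p}\,dx
\end{equation}
for $p>n+1$, which is quoted from a separate work. It also uses a decay estimate for $f$ from \cite{Bob07}, and two inductions on the dimension to compute the Pareto entropy. Fradelizi, Li and Madiman \cite[Theorem 3.1]{FLM20} later proved that \eqref{moments} is log-concave for all $p>n$, by combining the Brunn--Minkowski inequality for the level sets of $\varphi$, a perspective transform, and a one-dimensional theorem of Borell \cite{Bor73}. This gives \eqref{main} for all $\beta>n$ (see \cite[Section 7]{FLM20} and the survey \cite{MMX17}), and is the simplest earlier route that we know. Thus the statement of Theorem~\ref{thm:main}, including its range, is not new.

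The proof below uses none of these ingredients. Its first step is taken from \cite[Section VIII]{BM11}: shrinking $\Omega$ towards one of its points produces a one-parameter family of inequalities, \eqref{dilate} below. Bobkov and Madiman retain only the derivative of this family at an endpoint, and make up for the loss by means of \eqref{moments}. Our observation is that the family already adds up to \eqref{main}, if it is integrated using Frullani's classical formula for the logarithm. The use of a Frullani integral (with an exponential kernel) to evaluate entropies of Cauchy-type densities appears in Merhav and Sason \cite{MS20}.

The note proceeds as follows. Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}, and Section~\ref{sec:lc} deduces Theorem~\ref{thm:gauss}. Section~\ref{sec:more}, on which neither proof depends, records two by-products. Section~\ref{sec:disc} comments on the scope of the method.

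\section{Entropy of convex measures}
\label{sec:main}

We need Frullani's integral in the form
\begin{equation}\label{frullani}
\log\frac1w=\int_0^\infty\big[(1+sw)^{-\beta}-(1+s)^{-\beta}\big]\,\frac{ds}{s}
\end{equation}
for $0<w\leq1$. To check it, integrate the positive function $\beta(1+su)^{-\beta-1}$ over $s>0$ and $w<u<1$. Integrating first in $s$ gives $\int_w^1 du/u$, and integrating first in $u$ gives the right side.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x,y\in\Omega$ and $s>0$, convexity says that
\[
\varphi(x)+s\varphi(y)\,\geq\,(1+s)\,\varphi\Big(\frac{x+sy}{1+s}\Big).
\]
Raise this to the power $-\beta$ and integrate in $x$. Since the map $x\mapsto(x+sy)/(1+s)$ has Jacobian $(1+s)^{-n}$ and $\int f=1$,
\begin{equation}\label{dilate}
\int_\Omega\big(\varphi(x)+s\varphi(y)\big)^{-\beta}dx\,\leq\,(1+s)^{n-\beta}.
\end{equation}

Put $m=\inf\varphi$. Then $m>0$: for $s=1/\varphi(y)$, the left side of \eqref{dilate} is a positive constant, while the right side would tend to $0$ if $\varphi(y)\to0$. Hence $\|f\|=m^{-\beta}<\infty$. Set $W=m/\varphi(X)\in(0,1]$. Letting $\varphi(y)\downarrow m$ in \eqref{dilate} with $s$ fixed, we get by monotone convergence
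\begin{equation}\label{key}
\E(1+sW)^{-\beta}=\int_\Omega(\varphi+sm)^{-\beta}dx\leq(1+s)^{n-\beta}.
\end{equation}

Now take $w=W$ in \eqref{frullani}, whose integrand is non-negative. By Tonelli's theorem, \eqref{key}, and the formula for a geometric sum,
\begin{align*}
\E\log\frac1W
&\leq\int_0^\infty(1+s)^{-\beta}\,\frac{(1+s)^n-1}{s}\,ds\\
&=\sum_{i=1}^n\int_0^\infty(1+s)^{i-1-\beta}\,ds
=\sum_{i=1}^n\frac1{\beta-i}.
\end{align*}
Since $\|f\|/f(X)=W^{-\beta}$, this is \eqref{main}.

For a Pareto density, $\varphi(x)+sm=(1+s)\varphi(x/(1+s))$, and $\Omega$ is invariant under dilations. So equality holds in \eqref{key} for every $s$, and therefore in \eqref{main}.
\end{proof}

\section{Log-concave distributions}
\label{sec:lc}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The convex set $\{f>0\}$ differs from its interior $\Omega$ by a null set. On $\Omega$, the function $f^{-1/\beta}=\exp(-\frac1\beta\log f)$ is convex for every $\beta>0$. Letting $\beta\to\infty$ in \eqref{main} and recalling \eqref{gap}, we obtain
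\begin{equation}\label{lc}
0\,\leq\,h(X)+\log\|f\|\,\leq\,n.
\end{equation}
If $g$ is the density of $Z$, then $2\log(\|g\|/g(Z))$ is chi-squared with $n$ degrees of freedom, so $h(Z)+\log\|g\|=n/2$. Subtracting this from \eqref{lc} gives both inequalities.

By \eqref{gap}, equality holds on the left of \eqref{lc} exactly when $f=\|f\|$ almost everywhere on $\Omega$, that is, when $X$ is uniform on $\Omega$. If the $X_i$ are independent exponentials of rate $\lambda$, then $\log(\|f\|/f(X))=\lambda\sum_i X_i$ has mean $n$, which gives equality on the right.
\end{proof}

\begin{rmk}
The log-concave case on its own already has a short proof in \cite[Section IV]{BM11}. The following minor variant avoids the interchanges of limits needed there. For $0<t<1$, integrate $f(x)^tf(y)^{1-t}\leq f(tx+(1-t)y)$ in $x$ and take the supremum over $y$. This shows that $f$ is bounded and, since $1+u\leq e^u$, that
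\[
1+(1-t)\,\E\log\frac{\|f\|}{f(X)}\leq\E\Big(\frac{\|f\|}{f(X)}\Big)^{1-t}\leq t^{-n}.
\]
As $(t^{-n}-1)/(1-t)\to n$ when $t\uparrow1$, we recover \eqref{lc}.
\end{rmk}

\section{R\'enyi entropies and extremal densities}
\label{sec:more}

Replacing Frullani's integral by Euler's beta integral gives the sharp bound for the R\'enyi entropy $h_p(X)=\frac1{1-p}\log\int f^p$. The bound is known \cite[Section 7]{FLM20}, as a consequence of the log-concavity of \eqref{moments}.

\begin{prop}\label{prop:renyi}
In the setting of Theorem~\ref{thm:main}, for $p>n/\beta$ with $p\neq1$,
\[
h_p(X)+\log\|f\|\,\leq\,\frac1{p-1}\sum_{i=1}^n\log\frac{\beta p-i}{\beta-i},
\]
with equality for the Pareto densities.
\end{prop}

\begin{proof}
Put $\psi=\varphi/m\geq1$ and $M(r)=\int_\Omega\psi^{-r}dx$. The derivation of \eqref{key}, with the exponent $r$ in place of $\beta$, gives
\[
\int_\Omega(\psi+s)^{-r}dx\,\leq\,(1+s)^{n-r}M(r).
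\]
Let $n<q<r$. Multiply by $s^{r-q-1}$ and integrate over $s>0$, using $\int_0^\infty s^{u-1}(c+s)^{-u-v}ds=B(u,v)\,c^{-v}$. The result is
\[
B(r-q,q)\,M(q)\,\leq\,B(r-q,q-n)\,M(r).
\]
In other words, $(r-1)\cdots(r-n)M(r)$ is non-decreasing on $(n,\infty)$. It is finite for $r\geq\beta$, hence throughout. For a Pareto density it is constant, since each step is then an equality. It remains to note that $f=\psi^{-\beta}/M(\beta)$, so that
\[
h_p(X)+\log\|f\|=\frac1{p-1}\log\frac{M(\beta)}{M(\beta p)}.\qedhere
\]
\end{proof}

Since \eqref{key} is the only inequality used to reach \eqref{main}, the maximizers can also be read off. That the densities below are extremal follows already from the computation of their moments in \cite[Section 3]{FLM20}; we add the converse.

\begin{prop}\label{prop:eq}
Equality holds in \eqref{main} if and only if
\[
f(x)=c\,\big(1+U(x-x_0)\big)^{-\beta}\quad\text{a.e.}
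\]
for some $c>0$, $x_0\in\R^n$, and a convex $U:\R^n\to[0,\infty]$ satisfying $U(\lambda x)=\lambda U(x)$ for all $\lambda>0$ and all $x$.
\end{prop}

\begin{proof}
For such a density $\|f\|=c$, and rescaling $x$ by $1+s$ gives
\[
\E(1+sW)^{-\beta}=c\int(1+s+U)^{-\beta}dx=(1+s)^{n-\beta}.
\]
Thus equality holds in \eqref{key} for all $s$, and so in \eqref{main}.

For the converse, extend $\varphi$ to a lower semicontinuous convex function on $\R^n$, infinite off the closure of $\Omega$. Its infimum is still $m$, and $f=\varphi^{-\beta}$ a.e. The set $\{\varphi\leq2m\}$ is closed and convex, with non-empty interior and finite volume, so it is compact. Hence $\varphi$ attains its infimum, and after a translation $\varphi(0)=m$. Put $U=\varphi/m-1$.

Equality in \eqref{main} forces equality in \eqref{key} for almost every $s>0$. Fix one such $s$, and let $t=1/(1+s)$. By convexity,
\[
\varphi(tx)\leq t\varphi(x)+(1-t)m,\qquad x\in\R^n,
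\]
and both sides, raised to the power $-\beta$, have integral $t^{-n}$. So they agree almost everywhere. Being lower semicontinuous convex functions that are finite on an open set, they agree everywhere. Thus $U(tx)=tU(x)$ for all $x$, and $U(t^kx)=t^kU(x)$ for all integers $k$. Since $U$ is convex and $U(0)=0$, the ratio $U(\lambda x)/\lambda$ is non-decreasing in $\lambda>0$, and it must therefore be constant.
\end{proof}

\section{Discussion}
\label{sec:disc}

The proof works because the kernel in \eqref{frullani} is chosen to have the same exponent as the density. Multiplying $f$ by $(1+sm/\varphi)^{-\beta}$ then merely adds a constant to $\varphi$, and convexity compares the addition of a constant with a dilation.

There is also a probabilistic reading. Let $\xi_\alpha$ be a positive random variable, independent of $X$, with $\mathbf{P}\{\xi_\alpha>s\}=(1+s)^{-\alpha}$. Then \eqref{key} says that $\xi_\beta/W$ is stochastically smaller than $\xi_{\beta-n}$, and \eqref{main} compares the expected logarithms of these two variables.

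When $f$ attains its maximum, convexity is used only along segments ending at a fixed mode, which is why the Brunn--Minkowski inequality is not needed. Correspondingly, the method proves that \eqref{moments} is monotone when $\inf\varphi=1$, but not that it is log-concave. The latter property is what underlies the varentropy and concentration bounds of \cite{FLM20}, and we do not recover those here.

\end{document}
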